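\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\vol}{{\rm vol}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\hvol}{{\widehat{\rm vol}}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\lct}{{\rm lct}}
\newcommand{\Val}{{\rm Val}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sddb}{\sqrt{-1}\partial\bar\partial}

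\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Stability thresholds and sharp volume minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $(V,E)$ is any log Fano pair of dimension $n-1$ and $\delta=\min\{1,\delta(V,E)\}$, then the minimum of the normalized volume over an affine cone over $(V,E)$ lies between $\delta^{n-1}(n-(n-1)\delta)$ and $\delta\left(\frac{n-\delta}{n-1}\right)^{n-1}$ times its value at the canonical valuation. The case $\delta=1$ contains the theorem of Li and Liu for K\"ahler-Einstein pairs. The bounds hold for all log Fano cones, where they are optimal for every $\delta$, and we determine when equality holds. We also find the optimal bounds for Koll\'ar components and for arbitrary valuations. The same method shows that the suitably scaled minimizer of a klt singularity decreases pointwise when the boundary increases, and it gives a sharp bound for the total scalar curvature of Sasaki manifolds with $\Ric\ge 2n-2$.
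\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Martelli, Sparks and Yau \cite{MSY08} showed that the Reeb vector field of a Sasaki-Einstein metric has the least volume among normalized Reeb vector fields. Li \cite{Li18} extended their functional to all valuations centered at an $n$-dimensional klt singularity by setting $\hvol(v)=A(v)^n\vol(v)$. Li and Liu \cite{LL19} then proved that on the cone over a K\"ahler-Einstein log Fano pair $(V,E)$, the canonical valuation $\ord_V$ is a global minimizer of $\hvol$. The qualitative theory has since been completed. The valuation $\ord_V$ is a minimizer exactly when $(V,E)$ is K-semistable \cite{Li17,LL19,LX20}, and the same holds for irregular cones \cite{LX18}. Every klt singularity has a minimizer, which is unique up to scaling and induces a degeneration to a K-semistable cone \cite{Blu18,XZ21,XZ25}.

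It remains to ask how far $\ord_V$ is from being a minimizer when $(V,E)$ is unstable. Instability is measured by the stability threshold $\delta=\delta(V,E)<1$ of \cite{FO18,BJ20}, and the failure of minimization by the ratio $\Theta=\min\hvol/\hvol(\ord_V)$. For a Fano orbifold, \cite[Proposition 6.5]{LL19} bounds $\Theta$ from below by the $n$-th power of the greatest Ricci lower bound. The algebraic form of this estimate is
\begin{equation}\label{eqold}
\Theta\ge\delta^n;
\end{equation}
see \cite{LLX20}, and \cite[Lemma 3.12]{Zhu24} for log Fano cones. In the other direction, $\Theta$ is at most a dimensional multiple of the $\alpha$-invariant of the base (see \cite[Lemma 2.12]{XZ24}). These are the best general bounds known to us. In this paper we determine the exact range of $(\delta,\Theta)$.

\subsection{Statement of main results}

We work over $\bC$, with $\bQ$-boundaries, in dimension $n\ge2$. Put
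\[
L(t)=t^{n-1}\bigl(n-(n-1)t\bigr),\qquad U(t)=t\left(\frac{n-t}{n-1}\right)^{n-1}.
\]
Both are increasing bijections of $[0,1]$. Let $(V,E)$ be a log Fano pair of dimension $n-1$, and let $H\sim_\bQ-r^{-1}(K_V+E)$ be an ample Cartier divisor. Let $o\in(\cC,\cE)$ be the cone over $(V,E)$, where $\cC=\Spec\bigoplus_kH^0(V,kH)$.

\begin{thm}\label{thmmain}
With $\delta=\min\{1,\delta(V,E)\}$, we have
\[
L(\delta)\cdot\hvol_{(\cC,\cE)}(\ord_V)\ \le\ \min_{v\in\Val_{\cC,o}}\hvol_{(\cC,\cE)}(v)\ \le\ U(\delta)\cdot\hvol_{(\cC,\cE)}(\ord_V).
\]
\end{thm}

A K\"ahler-Einstein pair has $\delta=1$, so this contains \cite[Theorem 1.1]{LL19}. For $\delta<1$ the lower bound improves \eqref{eqold} by the factor $n/\delta-(n-1)>1$, which is unbounded as $\delta\to0$. As $\delta\to1$, the two bounds show that $1-\Theta$ has exact order $(1-\delta)^2$.

Theorem \ref{thmmain} is a special case of a result for log Fano cones $(X,\Delta,\xi)$; see Section \ref{secpre} for the notation. Let $v_*$ be the minimizer of $\hvol$. Its K-semistable degeneration $X_0$ carries two commuting Reeb vectors, namely $\xi$ and the vector $\xi_*$ induced by $v_*$. We say that $(X,\Delta,\xi)$ is \emph{split of type $(x,y)$} if there is a cyclic cover $\bC\times Z\to X_0$, \'etale in codimension one, to which the grading of $\cO(X_0)$ lifts as a product grading, with $\xi_*=x\xi$ on $\bC$ and $\xi_*=y\xi$ on $Z$.

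\begin{thm}\label{thmcone}
Let $(X,\Delta,\xi)$ be an $n$-dimensional log Fano cone. Put $\delta=\delta(\xi)$ and $\Theta=\hvol(v_*)/\hvol(\wt_\xi)$.
\begin{enumerate}
\item We have $L(\delta)\le\Theta\le U(\delta)$.
\item Every pair $(\delta,\Theta)\in(0,1]^2$ satisfying these inequalities occurs for a Reeb vector on $\bC^n$.
\item Suppose $\delta<1$. Then $\Theta=L(\delta)$ if and only if the cone is split of some type $(x,y)$ with $x<y$, and $\Theta=U(\delta)$ if and only if it is split of some type with $x>y$.
\end{enumerate}
\end{thm}

Now let $o\in(X,\Delta)$ be an arbitrary klt singularity, with local volume $\hvol(o,X,\Delta)=\min\hvol$. The lower bound extends to Koll\'ar components, in a pointwise form that also covers thresholds larger than $1$.

\begin{thm}\label{thmkol}
Let $S$ be a Koll\'ar component over $o\in(X,\Delta)$, and let $\delta_S=\delta(S,\Delta_S)$. For $w\in\Val_{X,o}$ with $A(w)<\infty$, put $\tau=A(\ord_S)w(S)/A(w)\in(0,1]$. Then
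\[
\hvol(\ord_S)\le\tau\left(\tau+\frac{n(1-\tau)}{(n-1)\delta_S}\right)^{n-1}\hvol(w).
\]
This is sharp for all $\tau\in(0,1]$ and $\delta_S\in\bQ_{>0}$. In particular,
$\hvol(o,X,\Delta)\ge L(\min\{1,\delta_S\})\,\hvol(\ord_S)$.
\end{thm}

Xu and Zhuang \cite{XZ21} defined a threshold $\delta(v)\le1$ for every valuation $v$ of finite log discrepancy. One may hope that Theorem \ref{thmcone}(1) holds in this generality, with $\Theta(v)=\hvol(o,X,\Delta)/\hvol(v)$. This is true for the upper bound and false for the lower bound.

\begin{thm}\label{thmval}
Every $v\in\Val_{X,o}$ with $A(v)<\infty$ satisfies $\delta(v)^n\le\Theta(v)\le U(\delta(v))$. For $X=\bC^n$, the pairs $(\delta(v),\Theta(v))$ are dense in the region defined by these inequalities.
\end{thm}

Our method also compares the minimizers themselves. Write $\hvol(\Delta)=\hvol(o,X,\Delta)$, and let $u_\Delta$ be the minimizer for $(X,\Delta)$, scaled so that $A_{(X,\Delta)}(u_\Delta)=n\cdot\hvol(\Delta)$.

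\begin{thm}[Comparison principle]\label{thmcomp}
Let $D,D'$ be effective $\bQ$-Cartier $\bQ$-divisors such that $(X,\Delta+D+D')$ is klt at $o$. Then:
\begin{enumerate}
\item $u_{\Delta+D}(f)\le u_\Delta(f)$ for every $f\in\cO_{X,o}$;
\item $u_{\Delta+D}(D)\le\hvol(\Delta)-\hvol(\Delta+D)\le u_\Delta(D)$;
\item $\hvol(\Delta+D)+\hvol(\Delta+D')\le\hvol(\Delta)+\hvol(\Delta+D+D')$.
\end{enumerate}
In particular, $t\mapsto\hvol(\Delta+tD)$ is convex on $[0,1]\cap\bQ$.
\end{thm}

If $(V,E)$ is K\"ahler-Einstein, then $u_\cE=n(rH)^{n-1}\ord_V$. Thus this explicit valuation bounds the minimizer of $(\cC,\cE+D)$ for every $D$ as above, $\bC^*$-invariant or not. The convexity is in contrast with the concavity of $\hvol(\Delta)^{1/n}$, which follows from the definition. Lipschitz estimates for $\hvol(\Delta)$ were obtained in \cite{HLQ23}.

Finally, we replace the Einstein condition in \cite[Theorem 1.9]{LL19} by a lower bound on the Ricci curvature.

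\begin{thm}\label{thmsas}
Let $(M^{2n-1},g_M)$ be a compact connected Sasaki manifold with $\Ric(g_M)\ge(2n-2)g_M$. Let $(X,g)$ be its K\"ahler cone, and put
\[
I(M)=\frac1{\Vol(\bS^{2n-1})}\int_M\left(1+\frac{\Scal(g)}{4(n-1)}\right)d\vol_{g_M}.
\]
\begin{enumerate}
\item If $K_X$ is $\bQ$-Cartier, then $X$ is klt and $\hvol(w)\ge n^nI(M)$ for all $w\in\Val_{X,o}$.
\item In all cases $I(M)\le1$. Consequently $\int_M\Scal(g_M)$ is at most its value on the unit sphere.
\end{enumerate}
The coefficient $\frac1{4(n-1)}$ cannot be increased in either statement.
\end{thm}

Without the scalar curvature term, $I(M)\le 1$ is Bishop's inequality. For Riemannian results of a similar kind, see \cite{GLL26}, which assumes a lower bound on the curvature operator, and \cite{Kwo26}.

The proofs use a probability measure attached to two valuations. It comes from the volume formulas of \cite{Li17,LL19} and was developed in \cite{XZ21,BLQ24}. Jensen's inequality for this measure gives \eqref{eqold}. We show that the measure has a Brunn-Minkowski concavity property at each end of its support, one for each of the two valuations. We then compare it with the measure of two monomial valuations. This last step follows a classical device of Gr\"unbaum \cite{Gru60}, a form of which Fujita \cite{Fuj19} used for Fano varieties. The outcome is Proposition \ref{propkey}, from which all of our new lower bounds follow.

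\section{Preliminaries}\label{secpre}

Throughout, $d=n-1$.

\subsection{Normalized volumes}

Let $o\in(X,\Delta)$ be a klt singularity with local ring $(R,\fm)$. Let $\Val^*$ be the set of real valuations centered at $o$ whose log discrepancy $A=A_{(X,\Delta)}$ is finite. For $v\in\Val^*$ put $\fa_p(v)=\{f\in R:v(f)\ge p\}$ and
\[
\vol(v)=\lim_{k\to\infty}\frac{n!}{k^n}\ell(R/\fa_k(v)),\qquad\hvol(v)=A(v)^n\vol(v).
\]
If $A(v)=\infty$, then $\hvol(v)=\infty$ by convention. We use the following facts.

\begin{enumerate}
\item[(F1)] For $v,w\in\Val^*$, the ratio $w/v$ on $\fm\setminus\{0\}$ lies between two positive constants \cite[Theorem 3.1]{Li18}.
\item[(F2)] For a graded sequence $\fb_\bullet$ of $\fm$-primary ideals, $n!\,\ell(R/\fb_k)/k^n$ and $e(\fb_k)/k^n$ converge to the same limit $e(\fb_\bullet)$ \cite[Theorem 3.8]{LM09}.
\item[(F3)] We have $\hvol(o,X,\Delta)\le\lct(\fb_\bullet)^ne(\fb_\bullet)$ \cite[Theorem 27]{Liu18}. If $\fb_k=\sum_{i=0}^k\fa_i(v)\cap\fa_{k-i}(w)$, then $\lct(\fb_\bullet)\le\lct(\fa_\bullet(v))+\lct(\fa_\bullet(w))\le A(v)+A(w)$ \cite[Theorem 3.11]{XZ21}.
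\item[(F4)] A minimizer $v_*$ of $\hvol$ exists. It is unique up to scaling and is invariant under automorphisms of the singularity. The ring ${\rm gr}_{v_*}R$ is a finitely generated normal domain of dimension $n$. See \cite{Blu18}, \cite[Theorem 1.1, Corollary 1.2]{XZ21} and \cite[Theorem 1.2]{XZ25}.
\item[(F5)] The local volume of an $n$-dimensional klt singularity is at most $n^n$ \cite[Theorem 1.6]{LiuX19}.
\end{enumerate}

\subsection{The measure of two valuations}

We recall a construction from \cite{XZ21,BLQ24}. For $v,w\in\Val^*$, let $a=a(v,w)$ and $b=b(v,w)$ be the infimum and supremum of $w/v$ on $\fm\setminus\{0\}$. Two filtrations of a finite-dimensional vector space have a common adapted basis. Apply this to $R/\fm^j$, record the two jumping numbers of each basis vector, and let $j\to\infty$. We obtain a counting measure $\sN$, supported in $\{ap\le q\le bp\}\subset\bR_{\ge0}^2$, such that
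\[
\sN\bigl([0,p)\times[0,q)\bigr)=\ell\bigl(R/(\fa_p(v)+\fa_q(w))\bigr).
\]
Dilate $\sN$ by $1/k$ and multiply it by $n!/k^n$. By (F2), applied to $\fa_{kp}(v)\cap\fa_{kq}(w)$, these measures converge to a measure $\tilde\mu$ that is homogeneous of degree $n$. So in the coordinates $p$ and $t=q/p$,
\[
\tilde\mu=\vol(v)\,np^{n-1}dp\otimes\mu_{v,w}
\]
for a probability measure $\mu_{v,w}$ on $[a,b]$. We denote its mean by $m(v,w)$. Direct integration gives, for $s,s'\ge0$ not both zero,
\begin{equation}\label{eqvol}
\tilde\mu\{sp+s'q<1\}=\vol(v)\int\frac{d\mu_{v,w}}{(s+s't)^n},\qquad\vol(w)=\vol(v)\int t^{-n}d\mu_{v,w}.
\end{equation}
Exchanging $p$ and $q$ gives, for continuous $\phi$,
\begin{equation}\label{eqdual}
\vol(w)\int\phi(t)\,d\mu_{w,v}=\vol(v)\int\phi(1/t)\,t^{-n}d\mu_{v,w}.
\end{equation}
Integrating $q$ over $\{p<1\}$ gives
\begin{equation}\label{eqmean}
\frac n{n+1}\vol(v)\,m(v,w)=\int_0^\infty\lim_{k\to\infty}\frac{n!}{k^n}\,\ell\left(\frac{\fa_{kq}(w)}{\fa_{kq}(w)\cap\fa_k(v)}\right)dq.
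\end{equation}

We will also use the distance (compare \cite{Qi24})
\[
\dist(v,w)=\lim_{k\to\infty}\frac{n!}{k^n}\,\ell\left(\frac{\fa_k(v)+\fa_k(w)}{\fa_k(v)\cap\fa_k(w)}\right)=\vol(v)\int|1-t^{-n}|\,d\mu_{v,w}.
\]
Replacing $v$ by $v'$ changes $\tilde\mu([0,p)\times[0,q))$ by at most $p^n\dist(v,v')$. Hence
\begin{equation}\label{eqcont}
\dist(v_i,v)\to0\quad\Longrightarrow\quad\mu_{v_i,w}\to\mu_{v,w}\ \text{ and }\ \mu_{w,v_i}\to\mu_{w,v}\ \text{ weakly.}
\end{equation}

\subsection{Stability thresholds and log Fano cones}

For a log Fano pair, $\delta(V,E)=\inf_uA_{(V,E)}(u)/S(-K_V-E;u)$. Here $u$ runs over the nontrivial valuations of finite log discrepancy, and $S$ is the expected vanishing order. Also $\delta(V,E)=\lim_k\delta_k$ over sufficiently divisible $k$, where $\delta_k$ is the infimum of the log canonical thresholds of $k$-basis type divisors. The pair is K-semistable if and only if $\delta(V,E)\ge1$ \cite{FO18,BJ20}.

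By \eqref{eqmean}, $A(v)m(v,w)$ is the invariant $S(v;w)$ of \cite{XZ21}. The threshold of $v\in\Val^*$ is
\[
\delta(v)=\inf_{w\in\Val^*}\frac{A(w)}{A(v)\,m(v,w)}\le1.
\]
By \cite[Theorems 3.7 and 3.10]{XZ21},
\begin{equation}\label{eqss}
v\text{ minimizes }\hvol\iff A(w)\ge A(v)\,m(v,w)\ \text{ for all }w\in\Val^*.
\end{equation}

A \emph{log Fano cone} $(X,\Delta,\xi)$ consists of an affine klt pair, an action of a torus $T$ such that every orbit closure contains the fixed point $o$, and a Reeb vector $\xi$. This means that $\xi$ is a real linear function on the weights of $T$ that is positive on the nonzero weights of $\cO(X)$. It defines a valuation $\wt_\xi\in\Val^*$, which we often write simply as $\xi$. As in \cite{Zhu24}, we define $\delta(\xi)$ by the same infimum as $\delta(\wt_\xi)$, taken over $T$-invariant $w$.

For a $T$-invariant valuation $w$ and $s\in\bR$, the twist $w+s\xi$ is the $T$-invariant valuation with value $w(f)+s\xi(f)$ on each homogeneous $f$. When both valuations have a center on $X$, we have the standard formula
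\begin{equation}\label{eqtwist}
A(w+s\xi)=A(w)+sA(\xi).
\end{equation}
Indeed, write $X$ birationally as $X'\times T$. Then $w$ is given by a valuation on $X'$ and a real one-parameter subgroup of $T$. The log discrepancy depends on the latter through the weight of an equivariant log pluricanonical form (see \cite{LX18}). If $w\in\Val^*$ and $s>-a(\xi,w)$, then $w+s\xi\in\Val^*$, and $\mu_{\xi,w+s\xi}$ is the translate of $\mu_{\xi,w}$ by $s$.

On the cone $(\cC,\cE)$, the $\bC^*$-invariant elements of $\Val^*$ are $w=u+s\,\ord_V$, where $s>0$ and $u$ is a possibly trivial valuation on $V$ of finite log discrepancy. They satisfy $A(w)=A_{(V,E)}(u)+sr$ and $r\,m(\ord_V,w)=S(-K_V-E;u)+sr$. So the canonical Reeb vector has
\begin{equation}\label{eqbase}
\delta(\xi)=\min\{1,\delta(V,E)\}.
\end{equation}

\section{Volume inequalities for two valuations}

\subsection{Support and concavity}

\begin{lem}\label{lemsupp}
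The smallest and largest points of the support of $\mu_{v,w}$ are $a$ and $b$.
\end{lem}

\begin{proof}
Let $0\ne f\in\fm$ and $\epsilon>0$, and put $p=v(f)$, $q=w(f)$. Multiplication by $f^k$ embeds $R/\fa_{k\epsilon}(v)$ into $\fa_{kq}(w)/(\fa_{kq}(w)\cap\fa_{k(p+\epsilon)}(v))$. Hence $\tilde\mu([0,p+\epsilon)\times[q,\infty))\ge\epsilon^n\vol(v)>0$, and the support meets $[q/(p+\epsilon),\infty)$. This proves the claim for $b$. The claim for $a$ follows from \eqref{eqdual}.
\end{proof}

Let $\mu$ be a probability measure with compact support in $(0,\infty)$, and let $b$ be the largest point of the support. We call $F(t)=\mu([t,\infty))$ the \emph{tail} of $\mu$. We say that $\mu$ is \emph{concave} if $F^{1/d}$ is concave on $(-\infty,b)$. This property is preserved by increasing affine changes of variable and by weak limits.

\begin{lem}\label{lemconc}
For all $v,w\in\Val^*$, the measure $\mu_{v,w}$ is concave.
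\end{lem}

\begin{proof}
First let $v=\ord_P$, where $P$ is a smooth projective divisor on a resolution of $X$. We argue as in \cite{BC11}. Complete $P$ to a flag of subvarieties, and let $\nu=(v,\nu')$ be the resulting valuation with value group $\bZ\times\bZ^d$. For $t<b$ consider the semigroup
\[
\Gamma^t=\{\nu(f):0\ne f\in R,\ w(f)\ge t\,v(f)\}.
\]
The number of its elements with first coordinate $k$ is the dimension of the image of $\fa_k(v)\cap\fa_{kt}(w)$ in $H^0(P,-kP|_P)$. This equals $\sN(\{k\}\times[kt,\infty))$. Since $P$ is projective, the coordinates of these elements are $O(k)$.

Choose $g\in\fm\setminus\{0\}$ with $w(g)>t\,v(g)$. For any nonzero $f\in R$, both $\nu(fg^j)$ and $\nu(g^j)$ lie in $\Gamma^t$ when $j\gg0$. Thus $\Gamma^t$ generates $\bZ^n$ as a group. By \cite[Proposition 2.1]{LM09},
\begin{equation}\label{eqok}
k^{-d}\,\sN(\{k\}\times[kt,\infty))\longrightarrow|\Sigma^t|,
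\end{equation}
where $\Sigma^t\subset\bR^d$ is the Okounkov body of $\Gamma^t$ and $|\cdot|$ is Lebesgue measure. Taking products of elements of $R$ shows that $\frac12(\Sigma^s+\Sigma^t)\subset\Sigma^{(s+t)/2}$. By the Brunn-Minkowski inequality, the monotone function $|\Sigma^t|^{1/d}$ is concave. Summing \eqref{eqok} over $k$ gives $F(t)=|\Sigma^t|/|\Sigma^0|$.

By \eqref{eqcont}, it remains to approximate an arbitrary $v$ by multiples of divisorial valuations. Let $v_k$ be the retraction of $v$ to a monomial valuation on a log resolution of $\fm\cdot\fa_k(v)$. Then $v_k\le v$ on $R$, and the two valuations agree on the ideals $\fm$ and $\fa_k(v)$ \cite[Section 4]{JM12}. Hence $\vol(v)\le\vol(v_k)\le e(\fa_k(v))/k^n$, and $\vol(v_k)\to\vol(v)$ by (F2). Lower the positive weights of $v_k$ slightly to make them rational. We get multiples $v_k'\le v$ of divisorial valuations with $\dist(v_k',v)=\vol(v_k')-\vol(v)\to0$.
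\end{proof}

\subsection{Comparison with monomial valuations}

Let $\beta_{x,y}$ be the measure of two monomial valuations on $\bC^n$ whose weights have ratios $(x,y,\dots,y)$. It is the law of $xs_1+y(s_2+\dots+s_n)$, where $s$ is uniformly distributed on the standard simplex. We have
\begin{equation}\label{eqbeta}
\int t\,d\beta_{x,y}=\frac{x+dy}n,\qquad\int t^{-n}d\beta_{x,y}=\frac1{xy^d}.
\end{equation}
For $x>y$, its tail on $[y,x]$ is $\left(\frac{x-t}{x-y}\right)^d$. If $\mu$ and $\beta$ have tails $F$ and $F_0$, then for smooth $\phi$,
\begin{equation}\label{eqparts}
\int\phi\,d\mu-\int\phi\,d\beta=\int\phi'(t)\,(F(t)-F_0(t))\,dt.
\end{equation}

\begin{prop}\label{propkey}
Let $v,w\in\Val^*$. Let $x$ be either $a(v,w)$ or $b(v,w)$, and define $y>0$ by $xy^d=\vol(v)/\vol(w)$. Then
\[
n\,m(v,w)\ge x+dy,
\]
with equality if and only if $\mu_{v,w}=\beta_{x,y}$.
\end{prop}

\begin{proof}
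By Lemma \ref{lemsupp} the claim is clear if $\mu=\mu_{v,w}$ is a point mass, so assume it is not.

Suppose $x=b$. By \eqref{eqvol}, we have $y<b$, and $t^{-n}$ has the same integral for $\mu$ and $\beta_{b,y}$. Let $F$ and $F_0$ be their tails. For $t\le y$ we have $F\le1=F_0$. By Lemmas \ref{lemsupp} and \ref{lemconc}, $F^{1/d}$ is concave and nonnegative on $(-\infty,b)$. So $F^{1/d}/(b-t)$ is nondecreasing, and hence so is $F/F_0$ on $[y,b)$. Both tails vanish for $t>b$. Thus there is $t_0>0$ such that
\begin{equation}\label{eqcross}
(t-t_0)(F(t)-F_0(t))\ge0\quad\text{for almost all }t.
\end{equation}
The derivatives of the functions
\[
\phi_1(t)=t+\frac{t_0^{n+1}}{n}\,t^{-n},\qquad\phi_2(t)=t^{-n-1}-\frac{n+1}{nt_0}\,t^{-n}
\]
have the sign of $t-t_0$. Therefore \eqref{eqparts} gives
\begin{equation}\label{eqtwo}
\int t\,d\mu\ge\int t\,d\beta_{b,y},\qquad\int t^{-n-1}d\mu\ge\int t^{-n-1}d\beta_{b,y}.
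\end{equation}
Each inequality is strict unless $\mu=\beta_{b,y}$. The first one is the claim for $x=b$.

Suppose $x=a$. Since $b(w,v)=1/a$, the second inequality in \eqref{eqtwo} applies to $\mu_{w,v}$ and $\beta_{1/a,1/y}$. By \eqref{eqdual}, used for $(v,w)$ and for the monomial pair, its two sides are $ay^d\,m(v,w)$ and $ay^d(a+dy)/n$. The same formula shows that $\mu_{w,v}=\beta_{1/a,1/y}$ if and only if $\mu_{v,w}=\beta_{a,y}$.
\end{proof}

The inequality of arithmetic and geometric means, applied to $(1+\kappa)x,y,\dots,y$, now gives:

\begin{cor}\label{corkey}
For $x\in\{a(v,w),b(v,w)\}$ and $\kappa>-1$,
\[
n\,m(v,w)+\kappa x\ge n\left((1+\kappa)\frac{\vol(v)}{\vol(w)}\right)^{1/n}.
\]
If equality holds, then $\mu_{v,w}=\beta_{x,(1+\kappa)x}$.
\end{cor}

The upper bounds come from a crossing in the opposite direction.

\begin{lem}\label{lemup}
Let $\mu$ be concave with mean $m$ and support in $[c,\infty)$, where $c>0$. Put $x=nm-dc$. Then $\mu$ is supported in $[c,x]$ and $\int t^{-n}d\mu\le1/(xc^d)$, with equality if and only if $\mu=\beta_{x,c}$.
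\end{lem}

\begin{proof}
We may assume $b>c$. Since $F(c)=1$, concavity gives $F(t)\ge\left(\frac{b-t}{b-c}\right)^d$ on $[c,b)$. Integrating, we get $m-c\ge(b-c)/n$, that is, $b\le x$. Let $F_0$ be the tail of $\beta_{x,c}$. The function $F^{1/d}-F_0^{1/d}$ vanishes for $t\le c$, is concave on $[c,b)$, and is nonpositive for $t>b$. So the reverse of \eqref{eqcross} holds for some $t_0>0$. The two measures have the same mean, and the lemma follows from \eqref{eqparts} with $\phi=\phi_1$.
\end{proof}

\begin{cor}\label{corup}
Suppose $m(v,w)=1/\theta$ with $0<\theta<1$, and put $c=d/(n-\theta)\in(0,1)$. The image $\mu'$ of $\mu_{v,w}$ under $t\mapsto c+(1-c)t$ is supported in $[c,1/\theta]$, has mean $(1/\theta+dc)/n$, and satisfies $\int t^{-n}d\mu'\le U(\theta)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lemup} to $\mu'$. Here $x=c+n(1-c)/\theta=1/\theta$, and $\theta/c^d=U(\theta)$.
\end{proof}

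\section{Proof of main theorems}

The sharpness assertions in Theorems \ref{thmcone}--\ref{thmval} are proved in Section \ref{secex}.

\subsection{The bounds for log Fano cones}\label{secbounds}

\begin{proof}[Proof of Theorems \ref{thmmain} and \ref{thmcone}(1)]
By \eqref{eqbase}, it is enough to treat a log Fano cone.

For the upper bound we may assume $\delta<1$ and $A(\xi)=1$. Choose $T$-invariant $w_i\in\Val^*$ with $A(w_i)=1$ such that $\theta_i=1/m(\xi,w_i)<1$ tends to $\delta$. Put
\begin{equation}\label{eqvi}
c_i=\frac d{n-\theta_i},\qquad v_i=(1-c_i)w_i+c_i\xi.
\end{equation}
Then $A(v_i)=1$ by \eqref{eqtwist}. By \eqref{eqvol} and Corollary \ref{corup},
\begin{equation}\label{eqsand}
\Theta\le\vol(v_i)/\vol(\xi)\le U(\theta_i).
\end{equation}
Hence $\Theta\le U(\delta)$. In particular $\delta>0$.

For the lower bound, rescale so that $A(\xi)=n/\delta$. The minimizer $v_*$ is $T$-invariant by (F4). Put $a=a(\xi,v_*)$ and $m=m(\xi,v_*)$. For $s<a$ we may use $v_*-s\xi$ in the definition of $\delta(\xi)$. This gives $A(v_*)-sn/\delta\ge n(m-s)$. Letting $s\to a$, we get
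\[
A(v_*)\ge nm+\kappa a,\qquad\kappa=n/\delta-n.
\]
Corollary \ref{corkey} now yields
\begin{equation}\label{eqlow}
\hvol(v_*)\ge n^n(n/\delta-d)\,\vol(\xi)=L(\delta)\,\hvol(\xi).
\end{equation}
This proves the lower bound.
\end{proof}

\subsection{Koll\'ar components and general valuations}

Recall that a Koll\'ar component $S$ is the unique exceptional divisor of a birational morphism $\pi:Y\to X$ with $\pi^{-1}(o)=S$, such that $-S$ is $\pi$-ample and $(Y,S+\pi_*^{-1}\Delta)$ is plt. Adjunction gives a log Fano pair $(S,\Delta_S)$ with $K_S+\Delta_S\sim_\bQ A(\ord_S)\,S|_S$.

\begin{proof}[Proof of Theorem \ref{thmkol}]
Put $v=\ord_S$, $a=a(v,w)$ and $m=m(v,w)$. We have $w(f)\ge v(f)w(S)$ for all $f\in R$. Equality holds for some nonzero $f\in\fm$, since a multiple of $-S$ is $\pi$-generated. So $a=w(S)$. We claim that
\begin{equation}\label{eqadj}
A(w)-A(v)\,a\ge\delta_S\,A(v)\,(m-a).
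\end{equation}
We use the basis type divisor argument of \cite{AZ22} and \cite[Theorem 3.6]{XZ21}. For sufficiently divisible $k$, Serre vanishing gives $\fa_k(v)/\fa_{k+1}(v)=H^0(S,-kS|_S)$. Choose a basis adapted to the filtration induced by $w$. Lift it to $f_1,\dots,f_N\in\fa_k(v)$ so that the $w(f_i)$ are the jumping numbers. By \eqref{eqok}, $m_k=\frac1{kN}\sum_iw(f_i)$ tends to $m$. The divisor
\[
D=A(v)\Bigl(\frac1{kN}\sum_i\pi^*{\rm div}(f_i)-S\Bigr)
\]
is effective, and $D|_S$ is a basis type divisor of $(S,\Delta_S)$ of level $k'=k/A(v)$. By inversion of adjunction \cite{Kaw07}, $(Y,S+\pi_*^{-1}\Delta+\delta_{k'}D)$ is log canonical near $S$. Evaluating at $w$ gives $A(w)-A(v)a\ge\delta_{k'}A(v)(m_k-a)$, and \eqref{eqadj} follows.

Scale $w$ so that $A(w)=A(v)$. Then $a=\tau$, and \eqref{eqadj} reads $m\le\tau+(1-\tau)/\delta_S$. Proposition \ref{propkey} gives
\[
\frac{\vol(v)}{\vol(w)}\le\tau\left(\frac{nm-\tau}d\right)^d\le\tau\left(\tau+\frac{n(1-\tau)}{d\,\delta_S}\right)^d.
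\]
The right side does not decrease if we replace $\delta_S$ by $\delta=\min\{1,\delta_S\}$. Multiplied by $L(\delta)$, it then becomes the product of $(n-d\delta)\tau$ and $d$ copies of $\delta\tau+n(1-\tau)/d$. These $n$ numbers have sum $n$, so their product is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmval}]
The lower bound follows from the known argument for \eqref{eqold}: by \eqref{eqvol} and Jensen's inequality, $\vol(w)\ge\vol(v)\,m(v,w)^{-n}$ for all $w\in\Val^*$.

For the upper bound, assume $\delta(v)<1$. Take $w$ with $A(w)=A(v)=1$ and $\theta=1/m(v,w)<1$. With $c$ as in Corollary \ref{corup}, put $\fb_k=\sum_i\fa_i(cv)\cap\fa_{k-i}((1-c)w)$. The colength of $\fb_k$ is $\sN\{\lfloor cp\rfloor+\lfloor(1-c)q\rfloor<k\}$. So $e(\fb_\bullet)\le U(\theta)\vol(v)$ by \eqref{eqvol} and Corollary \ref{corup}. By (F3), $\lct(\fb_\bullet)\le1$ and $\Theta(v)\le U(\theta)$. Now let $\theta\to\delta(v)$.
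\end{proof}

\subsection{The equality cases}

Let $(X,\Delta,\xi)$ be a log Fano cone. Put $G={\rm gr}_{v_*}R$, so that $X_0=\Spec G$. The $T$-weights and the values of $v_*$ together give a grading $G=\bigoplus_\alpha G_\alpha$. Both $\xi$ and $\xi_*$ are linear functions of $\alpha$.

\begin{lem}\label{lemsplit}
Let $x\ne y$. The cone is split of type $(x,y)$ if and only if $\mu_{\xi,v_*}=\beta_{x,y}$. In this case there are a prime divisor $D\subset X_0$, a homogeneous $f\in G$, an integer $k>0$ and a number $\gamma>0$ such that ${\rm div}(f)=kD$ and $|\xi_*-y\xi|=\gamma\,\ord_D$ on homogeneous elements.
\end{lem}

\begin{proof}
Let $G'$ be a finitely generated graded ring and $\zeta$ a Reeb vector. Then $\sum_\alpha\dim G'_\alpha\,e^{-\epsilon\zeta(\alpha)}\sim\vol_{G'}(\zeta)\,\epsilon^{-\dim G'}$ as $\epsilon\to0$. The positive number $\vol_{G'}(\zeta)$ is nonincreasing in $\zeta$. It is additive over components of top dimension, counted with multiplicity, and it is multiplied by the degree under a finite cover. If $g$ is a homogeneous nonzerodivisor of positive degree, then
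\begin{equation}\label{eqcut}
\vol_{G'/g}(\zeta)=\zeta(g)\,\vol_{G'}(\zeta).
\end{equation}
By \eqref{eqvol}, the expansion of $\vol_G(s\xi+\xi_*)$ at $s=\infty$ determines all moments of $\mu_{\xi,v_*}$. Hence $\mu_{\xi,v_*}=\beta_{x,y}$ if and only if
\begin{equation}\label{eqprod}
\vol_G(s\xi+\xi_*)=\frac{\vol(\xi)}{(s+x)(s+y)^d}\quad\text{for all }s\ge0.
\end{equation}
This clearly holds for a split cone.

Conversely, assume \eqref{eqprod}. By Lemma \ref{lemsupp}, the extreme values of $\xi_*/\xi$ on the nonzero weights of $G$ are $x$ and $y$. They are attained, since $G$ is finitely generated. Choose a nonconstant homogeneous $f$ with $\xi_*(f)=x\xi(f)$. Put $\eta=\pm(\xi_*-y\xi)$, with the sign of $x-y$. Then $\eta\ge0$ on all weights, and $\eta(f)>0$. By \eqref{eqcut} and \eqref{eqprod},
\[
\vol_{G/f}\Bigl(\xi\pm\frac\eta{s+y}\Bigr)=\xi(f)\vol(\xi)
\]
is independent of $s$. The left side is a sum over the components $D$ of ${\rm div}(f)$, and all terms are monotone in $s$ in the same direction. So each term is constant. If a homogeneous $g$ with $\eta(g)>0$ did not vanish on $D$, then \eqref{eqcut} for $G'=\cO(D)$ would make the term of $D$ strictly monotone. Therefore the ideal of $D$ contains $\mathfrak p=\bigoplus_{\eta(\alpha)>0}G_\alpha$.

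The ideal $\mathfrak p$ is nonzero and prime, so it equals the ideal of $D$. It follows that ${\rm div}(f)=kD$ for some $k$. Also, the valuation $\wt_\eta$ has center $D$, so it equals $\gamma\,\ord_D$ for some $\gamma>0$.

After replacing $f$ by a root, we may assume that it is not a proper power. Let $\tilde G=\bigoplus_{i=0}^{k-1}H^0(X_0,\cO(iD))z^i$, with $z^k=f$, be the associated normal cyclic cover. It is \'etale in codimension one, and the grading lifts with $\eta(z)=\gamma$. A homogeneous element $hz^i$ has $\eta$-weight $\gamma j$, where $j=\ord_D(h)+i\ge0$. The divisor of $(hz^{i-j})^k=h^kf^{i-j}$ is effective, so $hz^{i-j}\in\tilde G$. Thus $\tilde G=\tilde G_{\eta=0}[z]$, and the cone is split with $Z=\Spec\tilde G_{\eta=0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcone}(3)]
\emph{Equality implies splitting.} If $\Theta=L(\delta)$, then equality holds in \eqref{eqlow}. Corollary \ref{corkey} gives $\mu_{\xi,v_*}=\beta_{a,(1+\kappa)a}$ with $\kappa>0$, and Lemma \ref{lemsplit} applies.

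From now on we normalize $A(\xi)=A(v_*)=1$. Suppose $\Theta=U(\delta)$. By \eqref{eqsand}, the valuations \eqref{eqvi} satisfy $\vol(v_i)\to\vol(v_*)$. Put $\psi(t)=t^{-n}-1+n(t-1)\ge0$. Since $m(v_*,v_i)\le1$ by \eqref{eqss},
\[
\int\psi\,d\mu_{v_*,v_i}\le\frac{\vol(v_i)}{\vol(v_*)}-1\longrightarrow0.
\]
For each $\epsilon>0$ there is $C_\epsilon$ with $|1-t^{-n}|\le\epsilon+C_\epsilon\psi(t)$ on $(0,\infty)$. So $\dist(v_*,v_i)\to0$, and $\mu_{\xi,v_i}\to\mu_{\xi,v_*}$ by \eqref{eqcont}. Put $c=d/(n-\delta)$. By Corollary \ref{corup}, the limit is supported in $[c,1/\delta]$ and has mean $(1/\delta+dc)/n$. Moreover $\int t^{-n}d\mu_{\xi,v_*}=\Theta=\delta/c^d$. Lemma \ref{lemup} gives $\mu_{\xi,v_*}=\beta_{1/\delta,c}$, where $1/\delta>c$, and Lemma \ref{lemsplit} applies again.

\emph{Splitting implies equality.} Suppose $\mu_{\xi,v_*}=\beta_{x,y}$. The function
\[
\hvol(v_*+s\xi)=\frac{(1+s)^n\,\vol(\xi)}{(s+x)(s+y)^d}
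\]
is defined near $s=0$ and is minimal there. Hence
\begin{equation}\label{eqcrit}
\frac1x+\frac dy=n,\qquad\Theta=\frac1{xy^d}.
\end{equation}

If $x>y$, then $1/x<1$ and $\Theta=U(1/x)$. Testing with $v_*-s\xi$ and letting $s\uparrow y$ gives $\delta\le n(1-y)/(x-y)=1/x$. So $U(\delta)\le\Theta$, and equality holds by part (1).

If $x<y$, then $1/y<1$ and $\Theta=L(1/y)$. By part (1), it suffices to show that $\delta\ge1/y$. By \eqref{eqss}, this follows once we prove that every $T$-invariant $w\in\Val^*$ satisfies
\begin{equation}\label{eqmono}
m(\xi,w)\le m(v_*/y,w)=y\,m(v_*,w).
\end{equation}
Let $W_\alpha$ be the mean jumping number of the filtration that $w$ induces on $G_\alpha$. Each $T$-weight space of $\cO(X)$ has a basis adapted to both $v_*$ and $w$. So for $\zeta=\xi$ and for $\zeta=\xi_*/y$, integrating $qe^{-p}$ and $e^{-p}$ against $\tilde\mu$ gives
\[
n\,m(\zeta,w)=\lim_{\epsilon\to0}\ \epsilon\,\frac{\sum_\alpha W_\alpha\dim G_\alpha\,e^{-\epsilon\zeta(\alpha)}}{\sum_\alpha\dim G_\alpha\,e^{-\epsilon\zeta(\alpha)}},
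\]
where we identify $\xi_*$ with $v_*$ on the left.

Take $f,D,k$ from Lemma \ref{lemsplit}, and let $\alpha_f$ be the weight of $f$. By normality, each weight is uniquely of the form $\alpha+j\alpha_f$, where $j\ge0$ and $\alpha$ is a weight with $\ord_D<k$. Moreover $G_{\alpha+j\alpha_f}=f^jG_\alpha$. Multiplication by $f$ does not lower the filtration, so $W_{\alpha+j\alpha_f}\ge0$ is nondecreasing in $j$.

The quotient above is therefore the expectation of $W_{\alpha+j\alpha_f}$ for independent random variables $\alpha$ and $j$, where $j$ is geometric with ratio $e^{-\epsilon\zeta(f)}$. Passing from $\xi_*/y$ to $\xi$ adds $(\gamma/y)\ord_D$ to $\zeta$. This multiplies the probability of each $\alpha$ by $1+O(\epsilon)$, uniformly in $\alpha$. It also lowers the ratio of the geometric distribution, which cannot increase the expectation of a nondecreasing function. Letting $\epsilon\to0$ proves \eqref{eqmono}.
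\end{proof}

\subsection{Examples}\label{secex}

\begin{exmp}\label{exaffine}
Let $X=\bC^n$ with its standard torus, and let $\xi\in\bR_{>0}^n$ satisfy $\sum\xi_i=n$. A monomial valuation $\eta$ has $m(\xi,\eta)=\frac1n\sum\eta_i/\xi_i$, and the local volume is $n^n$. Hence
\[
\delta(\xi)=\min_i\xi_i,\qquad\Theta=\prod_i\xi_i.
\]
Fix $\delta\in(0,1]$. Along the segment from $(\delta,\dots,\delta,n-d\delta)$ to $(\delta,\frac{n-\delta}d,\dots,\frac{n-\delta}d)$, the threshold stays equal to $\delta$, while $\Theta$ runs from $L(\delta)$ to $U(\delta)$. This proves Theorem \ref{thmcone}(2).
\end{exmp}

\begin{exmp}
Let $V=\bP^d$ and $E=\sum_ie_iH_i$, where the hyperplanes $H_i$ are in general position. Assume that $e_1=\dots=e_d=e<1$, that $0\le e_i\le e$ for all $i$, and that $r=n-\sum e_i>0$. Since $(V,\sum H_i)$ is log canonical and $\bP^d$ is K-semistable,
\[
A_{(V,E)}(u)\ge(1-e)A_V(u)\ge n(1-e)\,S(\cO(1);u).
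\]
Equality holds for the order of vanishing at $H_1\cap\dots\cap H_d$. So $\delta_S:=\delta(V,E)=n(1-e)/r$. Taking $e$ close to $1$ and using enough hyperplanes, we obtain every positive rational value.

On the cone $\bC^n$, choose coordinates with $H_i=\{z_i=0\}$ for $i\le d$. Let $w$ be monomial with weights $(y,\dots,y,\tau)$, where $y=\tau+n(1-\tau)/(d\,\delta_S)$. Then $A(w)=d(1-e)(y-\tau)+r\tau=r=A(\ord_V)$ and $\vol(w)=1/(\tau y^d)$. Thus Theorem \ref{thmkol} is an equality for $S=V$.
\end{exmp}

\begin{exmp}
We prove the density statement in Theorem \ref{thmval}. Suppose $0<\delta<1$ and $\delta^n<\Theta<U(\delta)$. Choose $t\in(\delta,1)$ with $U(t)/t^n=\Theta/\delta^n$. On $\bC^n$, let $\xi=(t,\frac{n-t}d,\dots,\frac{n-t}d)$ and $v=\wt_\xi$. By Example \ref{exaffine}, $\Theta(v)=U(t)$ and $\delta(v)\le t$. The upper bound in Theorem \ref{thmval} then forces $\delta(v)=t$.

Choose $\xi^k\to\xi$ with $\xi^k\ge\xi$, such that $\xi^k_1/\xi^k_2=p_k/q_k$ in lowest terms and $q_k\to\infty$. The polynomial $f_k=z_1^{q_k}-z_2^{p_k}$ is irreducible and homogeneous for $\xi^k$. So we can form the twist
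\[
v_k=\gamma\,\ord_{f_k}+\xi^k,\qquad\gamma=nt/\delta-n.
\]
Then $A(v_k)\to nt/\delta$. Since $\xi^k(f_k)\to\infty$, we have $v\le v_k\le(1+\epsilon_k)v$ with $\epsilon_k\to0$. Hence $\vol(v_k)\to\vol(v)$. The right side of \eqref{eqmean} is monotone in $v$, so $m(v_k,w)/m(v,w)\to1$ uniformly in $w$. Therefore $\delta(v_k)\to\delta$ and $\Theta(v_k)\to(\delta/t)^nU(t)=\Theta$.
\end{exmp}

\begin{exmp}
The blow-up of $\bP^2$ at a point has $\delta=6/7$. The estimate \eqref{eqold} gives $\Theta\ge0.629$, while Theorem \ref{thmmain} gives $0.944\le\Theta\le0.984$. The true value, computed from the irregular Sasaki-Einstein metric (see \cite{MSY08}), is $(46+13\sqrt{13})/96\approx0.967$.
\end{exmp}

\section{Variation of the boundary}

We now apply Proposition \ref{propkey} to two minimizers, once in each order.

\begin{proof}[Proof of Theorem \ref{thmcomp}]
Let $v$ and $v'$ be the minimizers for $\Delta$ and $\Delta+D$, each scaled to have log discrepancy $n$ for its own pair. Then $u_\Delta=n^n\vol(v)\,v$ and $u_{\Delta+D}=n^n\vol(v')\,v'$. Put $a=a(v',v)$, so that $v\ge av'$ and $b(v,v')=1/a$. Define $y>0$ by $ay^d=\vol(v')/\vol(v)$. Apply \eqref{eqss} to each pair, and then Proposition \ref{propkey}:
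\begin{align}
n-v(D)=A_{(X,\Delta+D)}(v)&\ge n\,m(v',v)\ge a+dy,\label{eqc1}\\
n+v'(D)=A_{(X,\Delta)}(v')&\ge n\,m(v,v')\ge1/a+d/y.\label{eqc2}
\end{align}
Since $D$ is effective and $\bQ$-Cartier, $v(D)\ge av'(D)$. Adding $a$ times \eqref{eqc2} to \eqref{eqc1} gives
\[
n(1+a)\ge1+a+d\,(y+a/y),\qquad\text{that is,}\qquad(y-1)(y-a)\le0.
\]
By \eqref{eqc1} we also have $a\le m(v',v)\le1$. Hence $y\le1$, which means $\vol(v')\le a\,\vol(v)$. So $\vol(v')\,v'\le a\,\vol(v)\,v'\le\vol(v)\,v$. This proves (1).

The same inequalities give
\[
n\ge n\,m(v',v)+v'(D)\,a,\qquad n\ge n\,m(v,v')-v(D)/a.
\]
Corollary \ref{corkey} with $\kappa=v'(D)$ shows that $\vol(v)\ge(1+v'(D))\vol(v')$. With $\kappa=-v(D)$, it shows that $\vol(v')\ge(1-v(D))\vol(v)$ when $v(D)<1$. This last inequality is trivial when $v(D)\ge1$. Multiplying by $n^n$ gives (2).

For (3), put $\Delta_j=\Delta+\frac jND$. Apply (2) to each step from $\Delta_{j-1}$ to $\Delta_j$, then (1), then (2) again:
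\begin{align*}
\hvol(\Delta)-\hvol(\Delta+D)&\ge\frac1N\sum_{j=1}^Nu_{\Delta_j}(D)\ge\frac1N\sum_{j=1}^Nu_{\Delta_j+D'}(D)\\
&\ge\hvol(\Delta+D')-\hvol(\Delta+D+D')-\frac1Nu_{\Delta+D'}(D).
\end{align*}
Now let $N\to\infty$. Taking the two divisors in (3) equal gives midpoint convexity, and hence convexity on the rationals.
\end{proof}

\section{Lower bounds from smooth Sasaki metrics}

Let $M$ be as in Theorem \ref{thmsas}, with cone metric $g=d\varrho^2+\varrho^2g_M$. The hypothesis is equivalent to $\Ric(g)\ge0$, and also to $\Ric(g^T)\ge2n\,g^T$ for the transverse metric $g^T$.

By \cite[Lemma 6.8]{LL19}, $g_M$ is a smooth limit of quasi-regular Sasaki metrics with the same cone $X$. Replacing $\varrho$ by $\varrho^s$ multiplies $g^T$ by $s$ and leaves $\Ric(g^T)$ unchanged. Since $I(M)$ is continuous under these changes, we may assume the following.
\begin{itemize}
\item $X=\Spec\bigoplus_kH^0(S,kH)$ for an ample orbifold line bundle $H$ on an orbifold $(S,\Delta_S)$.
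\item $\varrho^2=h^\lambda$, where $\lambda\in\bQ_{>0}$ and $h$ is a Hermitian metric on $H^{-1}$.
\item The K\"ahler form $\omega=\sddb\log h\in2\pi c_1(H)$ satisfies $\Ric(\omega)\ge t\omega$ for some rational $t>n\lambda$.
\end{itemize}
The next lemma adapts the H\"older argument of \cite[Lemma 6.4]{LL19} to a polarization that need not be proportional to $-(K_S+\Delta_S)$.

\begin{lem}\label{lemB}
There is an effective $\bQ$-divisor $B\sim_\bQ-(K_S+\Delta_S)-n\lambda H$ such that $(S,\Delta_S+B)$ is a K-semistable log Fano pair.
\end{lem}

\begin{proof}
Let $\sigma$ be the probability measure proportional to $\omega^d$. Let $\mathbf E$ be the Monge-Amp\`ere energy, normalized so that $\mathbf E(c)=c$ for constants $c$. Let $\varphi$ be a bounded $\omega$-plurisubharmonic function, and let $\varphi_s$ be the weak geodesic from $0$ to $\varphi$.

Since $\Ric(\omega)\ge t\omega$, the volume forms $e^{-t\varphi_s}\sigma$ define a subgeodesic of bounded metrics on $-(K_S+\Delta_S)$. By Berndtsson's theorem \cite{Bn15}, in its form for log Fano pairs \cite[Appendix C]{BBEGZ19}, $-\log\int e^{-t\varphi_s}d\sigma$ is convex in $s$. The energy $\mathbf E(\varphi_s)$ is affine in $s$ and is at most $\int\varphi_s\,d\sigma$. So $-\frac1t\log\int e^{-t\varphi_s}d\sigma-\mathbf E(\varphi_s)$ is convex, vanishes at $s=0$, and has nonnegative right derivative there. Hence $\int e^{-t(\varphi-\mathbf E(\varphi))}d\sigma\le1$.

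Put $q=t/(t-n\lambda)$. The class $-(K_S+\Delta_S)-n\lambda H$ is ample. Take a general section $f$ of its $N$-th multiple, with $N>q$ sufficiently divisible, and put $B={\rm div}(f)/N$. By Bertini's theorem $(S,\Delta_S+qB)$ is klt, so $|f|^{-2/N}\in L^q(\sigma)$ for any smooth Hermitian norm. By H\"older's inequality,
\[
\int e^{-n\lambda(\varphi-\mathbf E(\varphi))}|f|^{-2/N}d\sigma\le C
\]
with $C$ independent of $\varphi$. Thus the Ding functional of $(S,\Delta_S+B)$ is bounded from below. By Berman's slope formula, this implies K-semistability; see \cite{Ber16} and the proof of \cite[Theorem 3.1]{LL19}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsas}]
Put
\[
v=\lambda^{-1}\ord_S,\qquad\kappa=\frac{B\cdot H^{n-2}}{\lambda\,H^{n-1}}.
\]
We have $\Vol(M)/\Vol(\bS^{2n-1})=\lambda^nH^{n-1}=\vol(v)$. The Ricci form of $g$ is the pullback of $\rho=\Ric(\omega)-n\lambda\omega$. The K\"ahler form $\frac12\sddb\varrho^2$ has horizontal part $\frac\lambda2\omega$ along $M$. So $\Scal(g)|_M=\frac4\lambda{\rm tr}_\omega\rho$, whose mean value is $4(n-1)\kappa$. Therefore
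\begin{equation}\label{eqI}
I(M)=(1+\kappa)\,\vol(v).
\end{equation}

Let $\cB$ be the cone over $B$. The pair $(X,\cB)$ is klt, and $S$ is a Koll\'ar component of it with different $\Delta_S+B$. Moreover $A_{(X,\cB)}(v)=n$. By Lemma \ref{lemB} and \eqref{eqadj}, $A_{(X,\cB)}(w)\ge n\,m(v,w)$ for all $w\in\Val^*$.

For sufficiently divisible $k$, put $\fb_k=\cO_X(-k\cB)$. A nonzero homogeneous element of $\fb_k$ of degree $j$ gives an effective $\bQ$-divisor in the class $jH-kB$. Intersecting with $H^{n-2}$ shows that $j\ge k\lambda\kappa$. Hence $v(\fb_k)\ge k\kappa$.

Since $(X,\cB)$ is klt, the algebra $\bigoplus_k\fb_k$ is finitely generated \cite{BCHM10}. Its Proj is a small birational model $Y\to X$ on which the transform $\cB_Y$ is $\bQ$-Cartier, and $\fb_k\cO_Y=\cO_Y(-k\cB_Y)$ for sufficiently divisible $k$. The pair $(Y,\cB_Y)$ is crepant to $(X,\cB)$, so $Y$ is klt. If $K_X$ is $\bQ$-Cartier, then $Y=X$.

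Let $o'\in Y$ be a closed point over $o$, and let $w$ be a valuation centered at $o'$ with $A_Y(w)<\infty$. Then
\[
A_Y(w)=A_{(X,\cB)}(w)+w(\fb_k)/k\ge n\,m(v,w)+\kappa\,a(v,w).
\]
Since $\cO_{X,o}\subset\cO_{Y,o'}$, we have $\vol_Y(w)\ge\vol_X(w)$. Corollary \ref{corkey} and \eqref{eqI} give $\hvol_Y(w)\ge n^nI(M)$. This proves (1), and $I(M)\le1$ follows from (F5). Finally, $\Scal(g)\ge0$, so along $M$,
\[
\Scal(g_M)=(2n-1)(2n-2)+\Scal(g)\le(2n-1)(2n-2)\Bigl(1+\frac{\Scal(g)}{4(n-1)}\Bigr).
\]
Integrating gives the bound on the total scalar curvature. The next example shows that the coefficient is optimal.
\end{proof}

\begin{exmp}
Let $S$ be the orbifold $\bP(2,1,\dots,1)$ of dimension $d$, with $H=\cO(1)$, so that $X=\bC^n$. Fix $\lambda\in(0,1)$. We use Calabi's ansatz on the chart $\bC^d/\{\pm1\}$. Put $\omega'=\sddb f(\log|z|^2)$, $\tau=f'\in(0,\lambda)$ and $\phi(\tau)=f''$. The form $\omega'$ extends to an orbifold K\"ahler form in $2\pi\lambda c_1(H)$ if $\phi$ is smooth on $[0,\lambda]$, positive in the interior, and
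\[
\phi(0)=\phi(\lambda)=0,\qquad\phi'(0)=1,\qquad\phi'(\lambda)=-2.
\]
The derivative of a potential of $\Ric(\omega')-n\omega'$ with respect to $\log|z|^2$ is
\[
\psi(\tau)=d-n\tau-\tau^{1-d}(\tau^{d-1}\phi)'.
\]
So $\Ric(\omega')\ge n\omega'$ if $\psi$ is nonnegative and nondecreasing.

Choose a smooth nondecreasing $\psi$, vanishing near $0$, with $\psi(\lambda)=d+2-n\lambda$ and $\int_0^\lambda s^{d-1}\psi\,ds=\lambda^d(1-\lambda)$. This is possible because $0<d(1-\lambda)<d+2-n\lambda$. Define $\phi$ by $\tau^{d-1}\phi=\tau^d(1-\tau)-\int_0^\tau s^{d-1}\psi\,ds$. The boundary conditions hold. Also $\phi>0$ in the interior, because $(\tau^{d-1}\phi)'$ changes sign only once.

The form $\omega=\omega'/\lambda$ then defines a K\"ahler cone metric on $\bC^n$ with smooth link and nonnegative Ricci curvature. It has $\vol(v)=\lambda^n/2$ and $\kappa=(d+2-n\lambda)/\lambda$. As $\lambda\to1$, the volume term and the scalar curvature term of $I(M)$ both tend to $1/2$. Since $\hvol(0,\bC^n)=n^n$, neither statement of Theorem \ref{thmsas} holds with a larger coefficient.
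\end{exmp}

\section{A question}

Our proof of Theorem \ref{thmsas} uses the smoothness of the link, so it does not apply to general tangent cones at infinity. It suggests the following question.

\medskip
\noindent{\bf Question}: Let $(N,g)$ be a complete K\"ahler manifold of dimension $n$ with $\Ric\ge0$ and asymptotic volume ratio $\theta>0$. Is it true that
\[
\limsup_{\varrho\to\infty}\ \varrho^{2-2n}\int_{B(p,\varrho)}\Scal(g)\le2\,\Vol(\bS^{2n-1})\,(1-\theta)\,?
\]
For a cone with smooth link, this inequality is the bound $I(M)\le1$.

\end{document}
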